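\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\A{\mathrm{A}}
\def\SS{\mathrm{S}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\mult{\mathrm{mult}}
\def\Cl{\mathrm{Cl}}
\def\Pic{\mathrm{Pic}}
\def\Bir{\mathrm{Bir}}
\def\Aut{\mathrm{Aut}}
\def\qlin{\sim_{\Q}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Five embeddings of one simple group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov and Shramov showed that four rational Fano threefolds are
$\A_6$-birationally rigid, and found their groups of equivariant
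birational self-maps. We give a short proof of their theorem in which
classical facts about curves take the place of multiplier ideals.
\end{abstract}

\maketitle

\tableofcontents

Throughout the paper, varieties are complex and projective.

\section{Introduction}
\label{section:intro}

The Cremona group $\mathrm{Cr}_3(\C)=\Bir(\P^3)$ contains six finite simple
non-abelian groups up to isomorphism (see \cite{Pr12}), and $\A_6$ is one of
them. Serre asked for the normalizers of such subgroups. In response,
Cheltsov and Shramov proved

\begin{theorem}[{\cite[Theorem~1.5]{ChSh14}}]
\label{theorem:five}
The group $\mathrm{Cr}_3(\C)$ contains five pairwise non-conjugate subgroups
isomorphic to $\A_6$. Three of them have normalizer $\SS_6$, and a fourth has
normalizer $\SS_6*_{\A_6}\SS_6$.
\end{theorem}

We give a simpler proof of this result and of the rigidity theorem behind it.
Let us recall the geometric setting. Put $G=\A_6$. A birational map between
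two varieties with faithful $G$-actions is \emph{$G$-birational} if it
conjugates one copy of $G$ onto the other. Thus the $G$-birational self-maps
of $X$ form the normalizer $\Bir^G(X)$ of $G$ in $\Bir(X)$.

\begin{definition}
Let $X$ be a Fano threefold with terminal singularities and a faithful
$G$-action such that $\Cl(X)^G$ has rank $1$. We call $X$
\emph{$G$-birationally rigid} if every $G$-Mori fibre space that is
$G$-birational to $X$ admits a biregular $G$-birational map to $X$ (so its base
is a point). If in addition $\Bir^G(X)\subset\Aut(X)$, we call $X$
\emph{$G$-birationally superrigid}.
\end{definition}

\begin{example}
\label{example:P3}
Put $W=\C^4$. The action on $\Lambda^2W$ defines a double cover
$\mathrm{SL}_4(\C)\to\mathrm{SO}_6(\C)$. Let $\tilde G$ be the preimage of the
group of even permutation matrices. Then $G=\tilde G/\{\pm1\}$ acts on
$\P^3=\P(W)$. This is the only subgroup $\A_6$ of $\mathrm{PGL}_4(\C)$ up to
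conjugation (see \cite{Atlas}).
\end{example}

\begin{example}
\label{example:P4}
Put $p_j=x_1^j+\ldots+x_6^j$, and let $\sigma_4$ be the fourth elementary
symmetric polynomial in $x_1,\ldots,x_6$. The group $\SS_6$ acts on
$R=\{p_1=0\}\subset\C^6$ and preserves three hypersurfaces in $\P^4=\P(R)$:
$$
Q=\{p_2=0\},\qquad X_3=\{p_3=0\},\qquad X_4=\{\sigma_4=0\}.
$$
These are the smooth quadric, the Segre cubic and the Burkhardt quartic. All
three are rational (see \cite[Section~5.2.7]{Hu96} for $X_4$).
\end{example}

The main result of \cite{ChSh14} is its Theorem~1.24. Together with the case of
$X_4$, which is treated in \cite[Section~1]{ChSh14}, it reads as follows.

\begin{theorem}
\label{theorem:main}
The space $\P^3$ is $G$-birationally rigid, but not $G$-birationally
superrigid, and $\Bir^G(\P^3)\cong\SS_6*_{\A_6}\SS_6$. If $X$ is $Q$, $X_3$ or
$X_4$, then $X$ is $G$-birationally superrigid and $\Bir^G(X)\cong\SS_6$.
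\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:five}]
An embedding $G\subset\mathrm{PGL}_3(\C)$ makes $\P^2\times\P^1\to\P^1$ a
$G$-Mori fibre space. The rational threefolds $\P^3$, $Q$, $X_3$, $X_4$ and
$\P^2\times\P^1$ are pairwise non-isomorphic, so no two of them are
$G$-birational by Theorem~\ref{theorem:main}. Hence they give non-conjugate
subgroups of $\mathrm{Cr}_3(\C)$, whose normalizers are the groups $\Bir^G$.
\end{proof}

To prove Theorem~\ref{theorem:main}, one has to find the non-canonical centers
of $G$-invariant mobile linear systems. In \cite{ChSh14}, the boundary is
doubled, a minimal log canonical center is isolated by a perturbation, and
this center is studied by means of Nadel vanishing and Kawamata subadjunction.
The resulting cases are excluded using characters of symmetric powers,
equivariant log canonical thresholds and a computer calculation. The later
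classification of groups for which $\P^3$ is rigid \cite{ChSh19} takes the case
of $\A_6$ from \cite{ChSh14}. For the Segre cubic, Avilov
\cite[Section~4]{Av18} proved superrigidity by the classical method of
\cite{IsMa71}, even for a subgroup $\A_5$; see \cite{ChKrMa26} for other
cubics. He excludes smooth points by constructing test surfaces through a part
of an orbit, which needs an analysis, partly by computer, of the position of
all orbits.

Our proof is also classical, but it uses only the \emph{length} of an orbit.
If a smooth point is a non-canonical center, then the $4n^2$-inequality
produces a reduced invariant curve that is very singular at each point of its
orbit. Projecting this curve to a plane and intersecting it with a polar, we
find that the orbit is short (Lemma~\ref{lemma:key}). No orbit of smooth points
is that short on any of the four threefolds. In $\P^4$, invariant curves of
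small degree are ruled out by intersecting them with the hypersurfaces
$p_j=0$. In $\P^3$, the Riemann--Hurwitz formula leaves one numerical type of
irreducible curve, and a single intersection number excludes it. What remains
is two sextuples of lines, which are untwisted by involutions going back to
Todd \cite{To33}. We construct these directly, and need neither their degree
nor the equation of Todd's quartic. Finally, $\Bir^G(\P^3)/G$ is generated by
two involutions, so the amalgamated product follows once this group is known
to be infinite.

The results on singularities of pairs that we quote are
Theorems~\ref{theorem:NF} and~\ref{theorem:local}; both are used in
\cite{ChSh14} as well. From that paper we borrow the plan of untwisting by the
extra symmetry of a quartic, the use of the Riemann--Hurwitz formula together
with the bounds of Castelnuovo and Clifford, and the plane section in
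Lemma~\ref{lemma:ten-lines}. The conics in Lemma~\ref{lemma:nodes} appear in
\cite{ChSh14}, and we use them exactly as Avilov does. Other treatments of the
map to Todd's quartic are in \cite{Va01,ChSh16a}, and much more about
$\Cl(X_4)$ is proved in \cite{ChPrSh19,ChKuSh20}. Passing to a component with a
large ratio of multiplicity to degree, as in Lemma~\ref{lemma:key}, is a
familiar step in the study of Seshadri constants.

The paper is organized as follows. Section~\ref{section:preliminaries} contains
the quoted results and the bound for the length of an orbit.
Section~\ref{section:groups} describes short orbits and invariant curves of
small degree. In Sections~\ref{section:space}, \ref{section:nodal}
and~\ref{section:quadric} we prove Theorems~\ref{theorem:P3},
\ref{theorem:nodal} and~\ref{theorem:quadric}, which together make up
Theorem~\ref{theorem:main}.

\section{Preliminaries}
\label{section:preliminaries}

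Let $X\subset\P^n$ be a Fano threefold with terminal singularities on which $G$
acts faithfully by projective transformations, and suppose that $\Cl(X)^G$ has
rank $1$. Let $\M$ be a $G$-invariant mobile linear system on $X$, that is, one
without fixed components, and let $M_1$ and $M_2$ be general members of $\M$.
Define $a=a(\M)>0$ by $\M\qlin-aK_X$. A \emph{non-canonical center} of $\M$ is
the center on $X$ of a divisor that has negative discrepancy with respect to
$(X,\frac1a\M)$. It is a point or a curve.

\begin{theorem}[{Noether--Fano inequality; \cite[Theorem~4.2]{Co95},
\cite[Chapter~3]{ChSh16b}}]
\label{theorem:NF}
Every $G$-Mori fibre space $Y$ carries a $G$-invariant very ample linear system
$\mathcal H_Y$ with the following property. If $\chi\colon X\dasharrow Y$ is
$G$-birational and the proper transform of $\mathcal H_Y$ on $X$ has no
non-canonical centers, then $\chi$ is an isomorphism.
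\end{theorem}

\begin{theorem}
\label{theorem:local}
Let $Z$ be a non-canonical center of $\M$.
\begin{itemize}
\item[(i)] If $Z$ is a curve, then $\mult_Z\M>a$
(see \cite[Exercise~6.18]{KSC04}).
\item[(ii)] If $Z$ is a smooth point of $X$, then
$\mult_Z(M_1\cdot M_2)>4a^2$ (the $4n^2$-inequality of Iskovskikh, Manin and
Pukhlikov, see \cite[Corollary~3.4]{Co00}).
\item[(iii)] If $Z$ is an ordinary double point of $X$, then the pull-back of
$M_1$ to the blow up of $Z$ contains the exceptional divisor with coefficient
greater than $a$ (see \cite[Theorem~3.10]{Co00},
\cite[Theorem~1.7.20]{Ch05}).
\end{itemize}
\end{theorem}

Let $H$ be a hyperplane section of $X$. Put $\delta=K_X^2\cdot H$ and
$k=\delta/4$.

\begin{lemma}
\label{lemma:key}
Let $Z$ be a non-canonical center of $\M$.
\begin{itemize}
\item[(i)] If $Z$ is a curve, then its $G$-orbit has degree less than $\delta$.
\item[(ii)] Suppose that every $G$-invariant curve in $X$ has degree at least
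$d_0$, where $d_0>k\ge1$. If $Z$ is a smooth point of $X$, then its $G$-orbit
$\Sigma$ satisfies
$$
|\Sigma|<k^2\,\frac{d_0-1}{d_0-k}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The effective cycle $M_1\cdot M_2$ has degree $\delta a^2$. In case (i) it
contains each translate of $Z$ with coefficient greater than $a^2$, and the
assertion follows.

In case (ii), Theorem~\ref{theorem:local}(ii) shows that the inequality
$$
\sum_{P\in\Sigma}\mult_P C>\frac{|\Sigma|}{k}\deg C
$$
holds for $C=M_1\cdot M_2$. Both sides are additive in $C$ and invariant under
$G$. So the inequality holds for some irreducible component of this cycle, and
then for the $G$-orbit of that component. The latter is a reduced curve of
degree $d\ge d_0$ that has the same multiplicity $\mu$ at all points of
$\Sigma$. Thus $\mu>d/k>1$.

A general projection of this curve is a reduced plane curve of degree $d$ with
$|\Sigma|$ points of multiplicity at least $\mu$. Its general polar has degree
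$d-1$, has multiplicity at least $\mu-1$ at these points, and shares no
component with it. B\'ezout's theorem gives
$$
|\Sigma|\le\frac{d(d-1)}{\mu(\mu-1)}<k^2\,\frac{d-1}{d-k}
\le k^2\,\frac{d_0-1}{d_0-k}.\qedhere
$$
\end{proof}

We also need three classical facts about curves.

\begin{theorem}
\label{theorem:curves}
Let $C\subset\P^3$ be an irreducible reduced curve of degree $d$ and arithmetic
genus $g$ that does not lie in a plane.
\begin{itemize}
\item[(i)] One has $g\le(d-2)^2/4$ (Castelnuovo, see \cite[Chapter~3]{Ha82}).
\item[(ii)] If $C$ is smooth and $D$ is a divisor on it with
$0\le\deg D\le2g-2$, then $h^0(\O_C(D))\le\frac12\deg D+1$
(Clifford, see \cite[Section~III.1]{ACGH}).
\item[(iii)] If $C$ is smooth, then it is cut out as a scheme by surfaces of
degree $d$, namely by cones over it (see \cite[Section~1]{Mu70}).
\end{itemize}
\end{theorem}

\section{Alternating group}
\label{section:groups}

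We take the following facts from \cite{Atlas}. The elements of $G$ have order
at most $5$, and its maximal subgroups are isomorphic to $\A_5$, $\SS_4$ or
$\Z_3^2\rtimes\Z_4$. An automorphism of $G$ that preserves the class of
$3$-cycles is induced by $\SS_6$. Up to automorphisms of $G$, the only
non-trivial representation of $G$ of dimension at most $5$ is $R$. The group
$\tilde G$ is the perfect group $2.\A_6$, and it has no non-trivial
representations of dimension less than $4$. In particular, $W$ is irreducible.

Let $\omega$ be a primitive cube root of unity. Up to a common sign, lifts of
elements of $G$ have the following eigenvalues on $W$, as one checks by taking
pairwise products.
\begin{center}\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|}
\hline
cycle type & eigenvalues\\ \hline
$[2,2]$ & $i,\ i,\ -i,\ -i$\\ \hline
$[3]$ & $\omega,\ \omega,\ \omega^2,\ \omega^2$\\ \hline
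$[3,3]$ & $1,\ 1,\ \omega,\ \omega^2$\\ \hline
$[4,2]$ & the four primitive $8$th roots of unity\\ \hline
$[5]$ & the four primitive $5$th roots of unity\\ \hline
\end{tabular}
\end{center}

The invariant vector $u=(1,\ldots,1)\in\C^6=\Lambda^2W$ gives a
$\tilde G$-invariant symplectic form on $W$. By Schur's lemma there is then no
invariant quadratic form. Since $-1\in\tilde G$, we see that
\emph{$\tilde G$ has no invariants of degree $1$, $2$ or $3$.}

Composing odd permutations with the reflection in $u^\perp$, we embed $\SS_6$
in $\mathrm{SO}_6(\C)$. This gives a subgroup $\hat G\cong\SS_6$ of
$\mathrm{PGL}_4(\C)=\mathrm{SO}_6(\C)/\{\pm1\}$ that contains $G$.

\begin{lemma}
\label{lemma:normalizer}
The normalizer of $G$ in $\Aut(\P^3)$ is $\hat G$, and its normalizer in
$\Aut(\P^4)$ is $\SS_6$.
\end{lemma}

\begin{proof}
On both $W$ and $R$, the multiplicities of eigenvalues distinguish the cycle
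types $[3]$ and $[3,3]$. Hence an element of the normalizer acts on $G$ as some
element of $\SS_6$ does. The centralizer of $G$ is trivial by Schur's lemma,
because $\tilde G$ and $G$ are perfect.
\end{proof}

\begin{lemma}
\label{lemma:orbits-P4}
The $G$-orbits of length less than $30$ in $\P^4$ are those of the points given
by the vectors
\begin{align*}
v_1&=(5,-1,-1,-1,-1,-1), & v_2&=(2,2,-1,-1,-1,-1),\\
v_3&=(1,1,1,-1,-1,-1), & v_4&=(1,-1,0,0,0,0).
\end{align*}
They have lengths $6$, $15$, $10$ and $15$, and none of them lies on $Q$. Every
$G$-orbit in $Q\cap X_3$ has length at least $72$.
\end{lemma}

\begin{proof}
Let $F\subset G$ be the stabilizer of a point $[v]$, and let $F_0$ be the
stabilizer of the vector $v$. Then $F/F_0$ is a cyclic group of scalars, say of
order $s$. It permutes the non-zero values of the coordinates of $v$ freely,
preserving their multiplicities.

If $F_0$ is trivial, then $|F|\le5$. If the coordinates take only two values,
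we get the orbit of $[v_1]$, $[v_2]$ or $[v_3]$. Apart from the orbit of
$[v_4]$, the other possibilities are as follows.
\begin{center}\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
multiplicities & $4,1,1$ & $3,2,1$ & $2,2,2$ & $3,1,1,1$ & $2,2,1,1$\\ \hline
$|F_0|$ & $12$ & $6$ & $4$ & $3$ & $2$\\ \hline
$s$ & $1$ & $1$ & $\le3$ & $\le3$ & $\le2$\\ \hline
\end{tabular}
\end{center}
In each of them $|F|\le12$. This proves the first assertion, and the second is
immediate.

If $p_1(v)=p_2(v)=p_3(v)=0$, then the Vandermonde determinant shows that the
coordinates take at least four distinct non-zero values. So either $F_0$ is
trivial, or the multiplicities are $2,2,1,1$, or they are $3,1,1,1$ and $s=1$.
Thus $|F|\le5$.
\end{proof}

\begin{lemma}
\label{lemma:curves-P4}
A $G$-invariant curve $C\subset\P^4$ has degree $d\ge15$. If $C\subset Q$, then
$d\ge18$.
\end{lemma}

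\begin{proof}
We may assume that $G$ permutes the components of $C$ transitively. The common
zeros of $p_2,\ldots,p_5$ in $\P^4$ are the $120$ points whose coordinates are
the six $6$th roots of unity in some order. They form one $G$-orbit, because
each is fixed by a $6$-cycle, which is odd. Take the least $j\in\{2,3,4,5\}$
such that $p_j$ does not vanish on $C$. Then $C\cap\{p_j=0\}$ is a non-empty
invariant set of at most $jd$ points, on which $p_2,\ldots,p_j$ vanish. Using
Lemma~\ref{lemma:orbits-P4}, we get $jd\ge30,72,72,120$ for $j=2,3,4,5$,
respectively.
\end{proof}

\begin{lemma}
\label{lemma:orbits-P3}
Every $G$-orbit of points or of planes in $\P^3$ has length at least $40$.
\end{lemma}

\begin{proof}
The symplectic form identifies planes with points. Suppose that a subgroup
$F\subset G$ of order at least $10$ fixes a point, so that its preimage in
$\tilde G$ acts on a line in $W$ by a character. By the list of maximal
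subgroups, $F$ contains $\Z_2^2$, or $\Z_3^2\rtimes\Z_2$, or a dihedral group of
order $10$. In the first case, lifts of two commuting involutions and of their
product all act on the line by $\pm i$, which is absurd. In the other cases,
some $3$-cycle or $5$-cycle is conjugate in $F$ to its inverse. Its lift of odd
order then acts trivially on the line. But this lift does not have the
eigenvalue $1$.
\end{proof}

\begin{lemma}
\label{lemma:lines}
There are exactly four $G$-orbits of at most $15$ lines in $\P^3$. Two of them,
$\{L_1,\ldots,L_6\}$ and $\{L_1',\ldots,L_6'\}$, are interchanged by
$\hat G\setminus G$, and these $12$ lines are pairwise disjoint. Each of the
other two consists of $15$ pairwise disjoint lines. No line meets five of the
lines $L_1,\ldots,L_6$.
\end{lemma}

\begin{proof}
Lines in $\P^3$ are the points of the Klein quadric $\{p_2=0\}\subset\P^5$, and
two lines meet if and only if their vectors are orthogonal. Projection from
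$[u]$ maps this quadric equivariantly to $\P^4$. So an orbit of at most $15$
lines lies over one of the four orbits in Lemma~\ref{lemma:orbits-P4}.

The fibre over $[v_j]$ consists of two points $[v_j\pm c_ju]$, where
$c_j\ne0$. For $j=3,4$ some even permutation takes $v_j$ to $-v_j$, and we get
orbits of lengths $20$ and $30$. For $j=1,2$ we get the orbits of
$$
(b,1,1,1,1,1),\ \ b=\pm\sqrt{-5},\qquad\text{and}\qquad
(c,c,1,1,1,1),\ \ c=\pm\sqrt{-2},
$$
of lengths $6$ and $15$. The reflection in $u^\perp$ swaps the points of each
fibre, so $\hat G\setminus G$ interchanges the two sextuples. Distinct vectors
of the first kind have inner product $4\pm2\sqrt{-5}$, $4$ or $10$. Distinct
vectors in one orbit of the second kind have inner product $1+2c$ or $2+4c$.
This proves the assertions about disjointness.

The vectors of $L_1,\ldots,L_6$ are linearly independent, since $b\ne1,-5$.
So a line that meets five of these lines is unique, and hence invariant under
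a subgroup $\A_5$. It is then one of the $12$ disjoint lines, which is absurd.
\end{proof}

\begin{lemma}
\label{lemma:curves-P3}
Let $C\subset\P^3$ be the $G$-orbit of an irreducible curve, and suppose that
$C$ has degree $d\le15$. Then either $C$ is a union of lines from
Lemma~\ref{lemma:lines}, or $C$ is a smooth irreducible curve of degree $15$ and
genus $16$. In particular, $d\ge6$.
\end{lemma}

\begin{proof}
If $C$ is reducible, then it has at least $6$ components, which are therefore
lines or conics. They are not conics, since the planes of the conics would
contradict Lemma~\ref{lemma:orbits-P3}.

Let $C$ be irreducible. By Lemma~\ref{lemma:orbits-P3}, it is not planar and the
simple group $G$ acts on it faithfully. Since $G$ does not act faithfully on a
rational or elliptic curve, the Hurwitz bound $360\le84(g-1)$ holds for the
geometric genus $g$, and $g\ge6$. The arithmetic genus is at most $42$ by
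Theorem~\ref{theorem:curves}(i), while an orbit of singular points would
contribute at least $40$ to it. Thus $C$ is smooth and $g\le42$.

Stabilizers of points of $C$ are cyclic. Let $e_1,\ldots,e_t\in\{2,3,4,5\}$ be
their orders over the branch points of $C\to C/G$, and let $\bar g$ be the
genus of $C/G$. By the Riemann--Hurwitz formula,
$$
0<2\bar g-2+\sum_{j=1}^t\Big(1-\frac1{e_j}\Big)=\frac{g-1}{180}<\frac14.
$$
Hence $\bar g=0$, and $(e_1,\ldots,e_t)$ is one of the seven tuples in the
table below.

The group $G$ acts on the line bundle $\O_C(2)$, which has a non-zero invariant
rational section by Hilbert's Theorem~90. Let $n_j$ be the order of this
section at the points over the $j$th branch point. Its divisor has degree $2d$,
so
$$
d\equiv\sum_{j=1}^t\frac{180\,n_j}{e_j}\pmod{180}.
$$
If $e_j$ is $4$ or $5$, then the table of eigenvalues shows that the stabilizer
acts faithfully on the fibre of $\O_C(2)$. As the section is invariant, $n_j$ is
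then coprime to $e_j$. This gives the last row of the table.
\begin{center}\renewcommand\arraystretch{1.3}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$e_j$ & $2,4,5$ & $3,3,4$ & $2,5,5$ & $3,3,5$ & $3,4,4$ & $2,2,2,3$ & $3,4,5$\\
\hline
$g$ & $10$ & $16$ & $19$ & $25$ & $31$ & $31$ & $40$\\
\hline
$d$ & $9\mid d$ & $15\mid d$ & $18\mid d$ & $12\mid d$ & $30\mid d$ &
$30\mid d$ & $5\nmid d$\\
\hline
\end{tabular}
\end{center}
If $g=40$, then Theorem~\ref{theorem:curves}(i) forces $d=15$, contrary to the
table. So $(d,g)$ is $(9,10)$, $(12,25)$ or $(15,16)$.

In the first two cases $h^0(\O_C(3))\le19$, by the Riemann--Roch theorem and by
Theorem~\ref{theorem:curves}(ii), respectively. Hence the least degree $m$ of a
surface containing $C$ is at most $3$. The forms of degree $m$ vanishing on $C$
are irreducible, and they span a space of dimension at most $2$. Indeed, if two
of them are independent, then $9\le d\le m^2$, so $C$ is their complete
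intersection. Therefore $\tilde G$ acts trivially on this space. But $\tilde G$
has no invariants of degree $m$.
\end{proof}

\section{Projective space}
\label{section:space}

In this section we prove

\begin{theorem}
\label{theorem:P3}
The space $\P^3$ is $G$-birationally rigid, and
$\Bir^G(\P^3)\cong\SS_6*_{\A_6}\SS_6$. In particular, $\P^3$ is not
$G$-birationally superrigid.
\end{theorem}

Let $\M$ be a $G$-invariant mobile linear system on $\P^3$. Its members have
degree $4a$, where $a=a(\M)$. Denote by $m(\M)$ and $m'(\M)$ its multiplicities
along the lines $L_j$ and $L_j'$, respectively.

\begin{lemma}
\label{lemma:ten-lines}
If $\M$ has multiplicity at least $a$ along $r$ pairwise disjoint lines, then
$r\le10$.
\end{lemma}

\begin{proof}
Restrict $M_1$ and $M_2$ to a general plane through one of the lines, and remove
that line. We get two curves of degree at most $3a$ without common components.
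Both have multiplicity at least $a$ at the $r-1$ points where the plane meets
the other lines. Thus $(r-1)a^2\le9a^2$.
\end{proof}

\begin{lemma}
\label{lemma:canonical}
If $m(\M)\le a$ and $m'(\M)\le a$, then $\M$ has no non-canonical centers.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:key} with $\delta=16$, $k=4$ and $d_0=6$ (see
Lemma~\ref{lemma:curves-P3}). If a point is a non-canonical center, then its
orbit has length less than $16\cdot\frac52=40$, which contradicts
Lemma~\ref{lemma:orbits-P3}.

Suppose that a curve is a non-canonical center, and let $C$ be its $G$-orbit.
Then $\deg C\le15$ and $\mu=\mult_C\M>a$. The sextuples of lines are excluded by
assumption, and the orbits of $15$ lines by Lemma~\ref{lemma:ten-lines}. So $C$
is smooth of degree $15$ and genus $16$ by Lemma~\ref{lemma:curves-P3}. Blow it
up, and denote by $F$ the exceptional divisor and by $H$ the pull-back of a
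plane. Then $H^2F=0$, $HF^2=-15$ and $F^3=-(4\cdot15+2\cdot16-2)=-90$. The
divisor $15H-F$ is nef by Theorem~\ref{theorem:curves}(iii). Intersecting it with
the proper transforms of $M_1$ and $M_2$, we obtain
$$
0\le(15H-F)(4aH-\mu F)^2=15\big(16a^2-8a\mu-9\mu^2\big),
$$
which is false for $\mu>a$.
\end{proof}

Let $U\to\P^3$ be the blow up of $L_1,\ldots,L_6$, with exceptional divisors
$E_1,\ldots,E_6$, and let $H$ be the pull-back of a plane. Put $E=\sum E_j$.
Then $-K_U\sim4H-E$ and $(-K_U)^3=64-72+12=4$.

\begin{lemma}
\label{lemma:free}
There is a $G$-invariant subspace $T\subset H^0(U,-K_U)$ of dimension at most
$5$ that has no base points.
\end{lemma}

\begin{proof}
The pencils $|H-E_j|$ are free. So a point of $U$ lying over $P\in\P^3$
determines planes $\Pi_j\supset L_j$ through $P$. They are distinct, because
the lines are disjoint. Regard them as six points in the projective plane of
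all planes through $P$. No five of these points are collinear, since a line
common to five of the planes would meet five of the lines $L_j$.

Globally, the six points are line subbundles $\O_U(E_j-H)$ of the kernel of
$W^\vee\otimes\O_U\to\O_U(H)$, which has rank $3$ and determinant $\O_U(-H)$.
Thus the determinant $[j_1j_2j_3]$ of three of the points is a section of
$\O_U(2H-E_{j_1}-E_{j_2}-E_{j_3})$. Each of the ten splittings of
$\{1,\ldots,6\}$ into two triples gives a section $[j_1j_2j_3][j_4j_5j_6]$ of
$\O_U(-K_U)$. Let $T$ be the span of these sections. It is invariant under $G$,
which acts on quartic forms. By the Pl\"ucker relations, the ten products of
complementary maximal minors of a generic $3\times6$ matrix span a space of
dimension $5$; these are Coble's invariants of six points in the plane (see
\cite[Chapter~I]{DoOr88}). Hence $\dim T\le5$.

It remains to split the six points into two non-collinear triples. If four of
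them lie on a line, put two of these four in each triple. Otherwise two
collinear triples have at most one common point. Then there are at most
$\binom62/3=5$ collinear triples, whereas there are ten splittings.
\end{proof}

\begin{lemma}
\label{lemma:involution}
There are an involution $\iota\in\Bir^G(\P^3)$ and a rational number $c>0$ such
that $\langle G,\iota\rangle\cong\SS_6$, and
\begin{equation}
\label{equation:untwisting}
a\big(\iota(\M)\big)=a(\M)-c\big(m(\M)-a(\M)\big)
\end{equation}
for every $G$-invariant mobile linear system $\M$.
\end{lemma}

\begin{proof}
Let $U\to V\to\bar V$ be the Stein factorization of the morphism given by $T$,
where $\bar V$ is the image. Since $(-K_U)^3=4$, the map $U\to V$ is birational
and $\deg(V/\bar V)\cdot\deg\bar V=4$. In particular, $G$ acts non-trivially on
$\bar V$. So, up to an automorphism of $G$, we have $T^\vee\cong R$, and
$\bar V\subset\P^4$ is an invariant quadric or quartic.

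An invariant divisor is given by an invariant form, because $G$ is perfect.
Moreover, a $G$-invariant form on $R$ of degree less than $15$ is symmetric,
because its alternating part is divisible by $\prod_{j<l}(x_j-x_l)$. If $\bar V$
is a quartic, it follows that the action of $G$ on its normalization $V$
extends to $B=\SS_6$. If $\bar V$ is a quadric, then $\bar V=Q$. In this case
$-K_V$ is the pull-back of a hyperplane section, so $V$ is a double cover
$w^2=f$ of $Q$, where $f$ can be chosen to be an invariant quartic form. Then the
action of $G$ extends to a faithful action of $B=\SS_6\times\Z_2$.

The threefold $U$ is smooth, and $K_U$ is the pull-back of $K_V$. So the prime
divisors on $U$ are exactly the divisorial valuations of discrepancy zero over
$V$. Hence $B$ acts on $U$ by isomorphisms in codimension one. As $B$
normalizes $G$, it acts on the plane
$$
\Lambda=\Pic(U)^G\otimes\Q=\Q H\oplus\Q E.
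$$
It fixes $K_U$, so its image in $\mathrm{GL}(\Lambda)$ has order at most $2$.
An element that acts trivially on $\Lambda$ is a projective transformation
that normalizes $G$ and preserves $L_1\cup\ldots\cup L_6$. It lies in $G$ by
Lemmas~\ref{lemma:normalizer} and~\ref{lemma:lines}. Thus $|B|\le720$. We
conclude that $B=\SS_6$, and that an involution $\iota\in B\setminus G$ acts
non-trivially on $\Lambda$.

Then $\iota$ acts as $-1$ on $\Lambda/\Q K_U$, so that $E+\iota(E)\qlin-cK_U$
for some $c$. Here $c>0$, because $E+\iota(E)$ and $-K_U$ are effective and
non-zero. Put $a=a(\M)$ and $m=m(\M)$. The proper transform of $\M$ on $U$ has
class $-aK_U-(m-a)E$, which $\iota$ takes to
$$
-\big(a-c(m-a)\big)K_U+(m-a)E.
$$
Pushing this class down to $\P^3$, we get \eqref{equation:untwisting}.
\end{proof}

Choose $\nu\in\hat G\setminus G$ and put $\iota'=\nu\iota\nu^{-1}$. By
Lemma~\ref{lemma:lines}, formula \eqref{equation:untwisting} also holds with
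$\iota'$ and $m'$ in place of $\iota$ and $m$. Put $B=\langle G,\iota\rangle$ and
$\Gamma=\langle\hat G,B\rangle$.

\begin{proof}[Proof of Theorem~\ref{theorem:P3}]
Let $\chi\colon\P^3\dasharrow Y$ be a $G$-birational map to a $G$-Mori fibre
space. Choose $\gamma\in\Gamma$ such that the proper transform $\M$ of
$\mathcal H_Y$ under $\chi\circ\gamma$ has the least possible degree. By
\eqref{equation:untwisting}, neither $m(\M)$ nor $m'(\M)$ exceeds $a(\M)$. So
$\chi\circ\gamma$ is an isomorphism by Lemma~\ref{lemma:canonical} and
Theorem~\ref{theorem:NF}. This proves rigidity. Taking $Y=\P^3$ and using
Lemma~\ref{lemma:normalizer}, we also get $\Bir^G(\P^3)=\Gamma$.

The group $\Gamma$ is infinite. Otherwise one of the linear systems
$\gamma(|\O_{\P^3}(1)|)$, $\gamma\in\Gamma$, would have the largest degree. By
\eqref{equation:untwisting}, this system $\M$ would have multiplicity at least
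$a(\M)$ along all $12$ lines $L_j$ and $L_j'$, contrary to
Lemma~\ref{lemma:ten-lines}.

The natural surjection $\hat G*_GB\to\Gamma$ is injective on the normal subgroup
$G$, and it induces a surjection $\Z_2*\Z_2\to\Gamma/G$. All proper quotients of
the infinite dihedral group $\Z_2*\Z_2$ are finite. Hence both surjections are
isomorphisms.
\end{proof}

\section{Segre cubic and Burkhardt quartic}
\label{section:nodal}

Let $X$ be $X_3$ or $X_4$. In this section we prove

\begin{theorem}
\label{theorem:nodal}
The threefold $X$ is $G$-birationally superrigid, and $\Bir^G(X)\cong\SS_6$.
\end{theorem}

The singular points of $X$ are ordinary double points, or nodes (see
\cite[Section~3.2 and Chapter~5]{Hu96}). The $10$ nodes of $X_3$ form the
$G$-orbit of $[v_3]$. The $45$ nodes of $X_4$ form the $G$-orbits of $[v_4]$ and
$[v_5]$, where $v_5=(1,\omega,\omega^2,1,\omega,\omega^2)$. Consider the planes
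\begin{align*}
\Pi_3&=\{x_1+x_4=x_2+x_5=x_3+x_6=0\}\subset X_3,\\
\Pi_4&=\{x_2=\omega x_1,\ x_3=\omega^2x_1,\ x_4+x_5+x_6=0\}\subset X_4.
\end{align*}
The second inclusion holds because on $\Pi_4$ the polynomial $\prod(t-x_j)$ has
the form $(t^3-x_1^3)(t^3+bt+c)$, with no term in $t^2$. The plane $\Pi_3$
contains four nodes, no three of them collinear. The plane $\Pi_4$ contains
nodes from both orbits.

Let $\tilde X\to X$ be the blow up of all nodes. Its exceptional divisors are
smooth quadric surfaces.

\begin{lemma}
\label{lemma:class-group}
The group $\Cl(X)^G$ has rank $1$.
\end{lemma}

\begin{proof}
By the Lefschetz theorem, $\Pic(X)$ is generated by a hyperplane section. So it
suffices to show that a $G$-invariant Weil divisor $D$ is Cartier. Recall that
$D$ is Cartier at a node if and only if its proper transform $\tilde D$ has the
same degree on the two rulings of the exceptional quadric.

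Let $[v]$ be a node, and suppose that $g\in\SS_6$ satisfies
$gv=-\mathrm{sgn}(g)v$. Then $g$ has determinant $-1$ on the four-dimensional
space $R/\C v$, and it preserves the equation of the tangent cone up to sign.
So $g$ or $ig$ is orthogonal of determinant $-1$, and $g$ swaps the rulings. For
$v_3$ and $v_4$ we can take the even permutations $(1425)(36)$ and $(12)(34)$.
Thus $D$ is Cartier at the nodes in these two orbits.

For $v_5$, the rulings are swapped by the odd permutation $(14)$. Given a curve
$z\subset\tilde X_4$, put $\varphi(z)=\tilde D\cdot(z-\tau z)$, where $\tau$ is
an odd permutation. The function $\varphi$ does not depend on $\tau$ and is
$G$-invariant. We have to show that it vanishes on a ruling over $[v_5]$.

The line $\ell=\{(s,\omega s,\omega^2s,t,\omega t,\omega^2t)\}\subset\Pi_4$
contains exactly three nodes. They are $[v_5]$ and its images under the powers
of $(456)$, which preserves $\Pi_4$. On the proper transform of $\Pi_4$ we have
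$h\sim\tilde\ell+z_1+z_2+z_3$, where $h$ is the pull-back of a general line and
the $z_j$ are rulings over these three nodes. Now $\varphi(h)=0$, because
$(45)$ preserves $\Pi_4$, and $\varphi(\tilde\ell)=0$, because $(14)(25)(36)$
preserves $\ell$. Hence $3\varphi(z_1)=0$.
\end{proof}

Let $\M$ be a $G$-invariant mobile linear system on $X$, and put $a=a(\M)$.

\begin{lemma}
\label{lemma:nodes}
No node of $X$ is a non-canonical center of $\M$.
\end{lemma}

\begin{proof}
Let $P$ be a node, which we may assume to lie in $\Pi_3$ or $\Pi_4$. Let $m$ be
the coefficient of its exceptional divisor in the pull-back of $M_1$. On $X_3$,
take a general conic in $\Pi_3$ through the four nodes. On $X_4$, take a general
line in $\Pi_4$ through $P$. These curves sweep out a plane, so they do not lie
in $M_1$. Intersecting the proper transforms on $\tilde X$, we get $4a-4m\ge0$
and $a-m\ge0$, respectively. Now apply Theorem~\ref{theorem:local}(iii).
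\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:nodal}]
We have $\delta=12$ for $X_3$ and $\delta=4$ for $X_4$, and we can take $d_0=15$
by Lemma~\ref{lemma:curves-P4}. By Lemma~\ref{lemma:key}, no curve is a
non-canonical center of $\M$, and the orbit of a smooth point that is such a
center has length less than $21/2$ on $X_3$ and less than $1$ on $X_4$. But
orbits of smooth points of $X_3$ have length at least $15$ by
Lemma~\ref{lemma:orbits-P4}, since $[v_1]\notin X_3$. Together with
Lemma~\ref{lemma:nodes}, this shows that $\M$ has no non-canonical centers. So
$X$ is $G$-birationally superrigid by Theorem~\ref{theorem:NF}. Automorphisms of
$X$ extend to $\P^4$, and Lemma~\ref{lemma:normalizer} gives
$\Bir^G(X)\cong\SS_6$.
\end{proof}

\section{Quadric threefold}
\label{section:quadric}

To finish the proof of Theorem~\ref{theorem:main}, it remains to prove

\begin{theorem}
\label{theorem:quadric}
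The quadric $Q$ is $G$-birationally superrigid, and $\Bir^G(Q)\cong\SS_6$.
\end{theorem}

\begin{proof}
Here $\delta=18$ and $k=9/2$, and we can take $d_0=18$ by
Lemma~\ref{lemma:curves-P4}. By Lemma~\ref{lemma:key}, a non-canonical center of
a $G$-invariant mobile linear system must be a point whose orbit has length
less than $51/2$. But all orbits in $Q$ have length at least $30$ by
Lemma~\ref{lemma:orbits-P4}. Both assertions now follow from
Theorem~\ref{theorem:NF} and Lemma~\ref{lemma:normalizer}.
\end{proof}

\end{document}
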